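\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rmd}[thm]{Reminder}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\HSL}{HSL}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\K{\mathbb K}
\def\nn{\mathbb N_0}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fm{{\mathfrak m}}
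\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\one{\mathbf 1}
\def\lra{\longrightarrow}

\begin{document}

\title[HSL numbers, $F$-modules and filter-regular sequences]{Hartshorne--Speiser--Lyubeznik numbers, $F$-modules and filter-regular sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that the Hartshorne--Speiser--Lyubeznik numbers of the local rings of an affine algebra of prime characteristic $p$ are at most $4^D(6+4\log_2D)$, where $D$ is the sum of the degrees of the defining equations. The bound involves neither $p$ nor the number of variables, and an example shows that exponential growth in $D$ is unavoidable. In particular, these numbers are bounded on the reductions to prime characteristic of an arbitrary scheme of finite type in characteristic $0$; Musta\c t\u a and Zhang proved this for hypersurfaces. The proof combines explicit generating morphisms of $F$-modules and filter-regular sequences with an elimination argument. There are applications to Frobenius test exponents, lengths of $F$-modules and $F$-jumping numbers.
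\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}

The purpose of this paper is to bound the nilpotence of the Frobenius action on local cohomology in terms of the degrees of defining equations, and in a way that does not depend on the characteristic.

Let $(A,\fn)$ be a Noetherian local ring of prime characteristic $p$. The Frobenius homomorphism induces an additive map $x$ from $H^i_{\fn}(A)$ to itself. By a theorem of R. Hartshorne and R. Speiser \cite[Proposition 1.11]{HS}, extended by G. Lyubeznik \cite[Proposition 4.4]{Lyu}, the ascending chain $(\Ker x^e)_{e\geq0}$ becomes stationary. We denote by $\HSL_i(A)$ the least $e$ at which it does so. The {\em Hartshorne--Speiser--Lyubeznik number\/} $\HSL(A)$ is the maximum of the $\HSL_i(A)$; it is zero precisely when $A$ is $F$-injective. M. Katzman and R. Y. Sharp \cite{KS06} showed that, for Cohen--Macaulay $A$, it is a Frobenius test exponent for all parameter ideals simultaneously. For later work on such exponents, see \cite{HQ} and the survey \cite{MM}.

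The proofs of the Hartshorne--Speiser--Lyubeznik Theorem use chain conditions in one ring, and do not compare different characteristics. Suppose that we begin with a scheme of finite type over a field of characteristic $0$, and reduce it modulo $p$. Are the HSL numbers of the reductions bounded independently of $p$? This problem was studied by M. Musta\c t\u a and W. Zhang in \cite{MZ}. They obtained an affirmative answer for hypersurface singularities, by comparing $F$-jumping numbers of the equation with jumping numbers of its multiplier ideals. That method depends on there being just one equation, and, as far as we know, the general case has remained open.

We settle the general case, and prove a good deal more. For a positive integer $D$, set
\[
h_p(D):=2^D+D+1+\big\lfloor 2^{D+2}\log_p(2D)\big\rfloor .
\]
This increases with $D$, and $h_p(D)\leq 2^D(6+4\log_2D)$ for every prime $p$. Let $R$ be a polynomial ring, in any number of variables, over any field of characteristic $p$. Let $\fa\neq0$ be an ideal of $R$, let $\fp\supseteq\fa$ be a prime ideal of height $t$, and let $A=R_{\fp}/\fa R_{\fp}$. Our main result, Theorem \ref{main}, makes two assertions. If $\fa$ is generated by $r$ polynomials whose degrees have sum $D$, then
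\[
\HSL(A)\leq 2^rh_p(D).
\]
If $\fa$ is generated by any number of polynomials of degree at most $d$, then
\[
\HSL_{t-j}(A)\leq 2^jh_p(jd)\quad\mbox{for all }j\geq1.
\]
The absence of the number of variables recalls Stillman's conjecture, proved by T. Ananyan and M. Hochster \cite{AH}, but we make no use of their theorem. Example \ref{lower} exhibits hypersurfaces of degree $D$ in characteristic $2$ whose HSL numbers are at least $1.6^{D-1}/D$. Thus a bound valid for all $p$ has to be exponential in $D$. We do not determine the best base for the exponential.

The use of a filter-regular sequence for the second assertion comes from the paper \cite{KS} of Katzman and Sharp on the calculation of Lyubeznik numbers. They use a filter-regular sequence $g_1,g_2,\ldots$ to replace local cohomology by a complex of modules of generalized fractions. Those modules have cyclic roots, on which the generating morphism is multiplication by $(g_1\cdots g_j)^{p-1}$. The module of interest is then reached by forming tensor products and subquotients, and by following a chain of kernels until it stops. We take a similar route, with Koszul complexes, and count the steps. In Section \ref{gp} we introduce an invariant $\nu$ of a generating morphism that bounds the lengths of such chains and behaves well under extensions and passage to subquotients.

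Sections \ref{deg} and \ref{cyc} bound $\nu$ for the cyclic root of $R_f$. Two older ideas enter here. The first is that $p^{-1}$-linear maps contract degrees. This was used by G. W. Anderson \cite{And} and by M. Blickle, Musta\c t\u a and K. E. Smith \cite{BMS}, and a related degree argument underlies Y. Zhang's theorem \cite{Zh} that the associated primes of $H^j_{\fa}(R)$ have height at most $D$. The second is G. Hermann's method \cite{Her} for solving linear equations over a polynomial ring. Our contribution is to apply both to the degree in $c$ of the variables only, where $c$ is the codimension of the nilpotent module under consideration. A bounded number of applications of the $p^{-1}$-linear map then raises that codimension, and annihilates the module once $c>D$. The other variables never have to be eliminated.

In Section \ref{frs} we pass to $\Ext^j_R(R/\fa,R)$, and use a filter-regular sequence to remove the dependence on the number of generators of $\fa$. Section \ref{hsl} contains the results about HSL numbers. The final Section \ref{app} contains the example, and two more applications of the method, for a polynomial $f$ of degree $D$. The $F$-module $R_f$ has length at most $2^D$; and, for fixed $p$ and $D$, there are only finitely many possible $F$-pure thresholds of $f$, however many variables are allowed.

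\section{\bf Generating morphisms and their nilpotent subquotients}
\label{gp}

\begin{ntn}
\label{gp.1}
We write $\N$ for the set of positive integers and $\nn$ for $\N\cup\{0\}$. Throughout, $R=\K[X_1,\ldots,X_n]$, where $\K$ is a field of prime characteristic $p$. We take $\K$ to be algebraically closed, except where the contrary is stated. The unit ideal has height $\infty$, and $\codim Q:=\height(0:_RQ)$ for a finitely generated $R$-module $Q$.

Let $F=R'\otimes_R\bullet$ be the Frobenius functor, where $R'$ is $R$ with its right module structure twisted by the Frobenius homomorphism. Since $F$ is exact, we can regard $F(N)$ as a submodule of $F(M)$ when $N\subseteq M$. We identify $F(R)$ with $R$, and $F(R/\fa)$ with $R/\fa^{[p]}$.

By a {\em pair\/} we shall mean a finitely generated $R$-module $M$ together with an $R$-homomorphism $\beta:M\lra F(M)$. Thus $\beta$ is a generating morphism for an $F$-finite $F$-module, in the sense of \cite{Lyu}. Morphisms of pairs are $R$-homomorphisms compatible with the maps $\beta$; their kernels and cokernels are again pairs. A submodule $N\subseteq M$ is {\em stable\/} if $\beta(N)\subseteq F(N)$, and a {\em subquotient\/} of $M$ is a pair $L/N$, where $N\subseteq L$ are stable submodules. Set
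\[
\beta_e:=F^{e-1}(\beta)\circ\cdots\circ F(\beta)\circ\beta:M\lra F^e(M),
\]
with $\beta_0$ the identity. We call $M$ {\em nilpotent\/} if some $\beta_e$ is zero, and the least such $e$ is its {\em order}.

For $0\neq f\in R$, let $M\langle f\rangle$ denote the pair $(M,f^{p-1}\beta)$. Its $e$th iterated map is $f^{p^e-1}\beta_e$. Therefore
\begin{equation}\label{tors}
M\langle f\rangle\mbox{ is nilpotent if $M$ is annihilated by a power of $f$.}
\end{equation}
We regard $R$ as a pair by means of the identification $R=F(R)$. Then $R\langle f\rangle$ is isomorphic to the root $R(1/f)$ of $R_f$, and $M\langle f\rangle$ is the tensor product of $M$ and $R\langle f\rangle$: compare \cite[Theorems 4.1 and 4.5]{KS}.
\end{ntn}

\begin{rmd}
\label{gp.2}
We recall the passage from pairs to the Cartier modules of \cite{BB}. Write $\one=(1,\ldots,1)\in\nn^n$. Let $\kappa:R\lra R$ be the additive map such that, for $\alpha\in\K$ and $a\in\nn^n$,
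\[
\kappa(\alpha^pX^a)=\begin{cases}\alpha X^{(a+\one)/p-\one}&\mbox{if }a+\one\in p\Z^n,\\0&\mbox{otherwise.}\end{cases}
\]
Then $\kappa(r^ps)=r\kappa(s)$ for $r,s\in R$. Hence there is an additive map $\kappa_M:F(M)\lra M$ with $\kappa_M(s\otimes m)=\kappa(s)m$. For a pair $(M,\beta)$, set $C:=\kappa_M\circ\beta$. We have $C(r^pm)=rC(m)$, and so the image $C(L)$ of an $R$-submodule $L$ is an $R$-submodule. On $R\langle f\rangle$, this operator is $u\mapsto\kappa(f^{p-1}u)$.
\end{rmd}

\begin{lem}
\label{gp.3}
Let $L$ and $N$ be $R$-submodules of a pair $M$, and let $e\in\nn$. Then $\beta_e(L)\subseteq F^e(N)$ if and only if $C^e(L)\subseteq N$.
\end{lem}

\begin{note}
It follows that the submodule $C^e(L)$ is unaffected by a linear change of variables, even though $C$ was defined in terms of the variables.
\end{note}

\begin{proof}
Each $z\in F(M)$ has a unique expression $\sum_aX^a\otimes m_a$, where $a$ runs through $\{0,\ldots,p-1\}^n$, and $m_a=\kappa_M(X^{(p-1)\one-a}z)$. Also, $z\in F(N)$ if and only if all the $m_a$ lie in $N$. This proves the case $e=1$. For $e>1$, put $N':=\beta_{e-1}^{-1}(F^{e-1}(N))$. Since $\beta_e=F(\beta_{e-1})\circ\beta$ and $F$ is exact, $\beta_e(L)\subseteq F^e(N)$ if and only if $\beta(L)\subseteq F(N')$, that is, $C(L)\subseteq N'$. Now use induction.
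\end{proof}

\begin{defi}
For a pair $M$, let $\nu(M)\in\nn\cup\{\infty\}$ be the supremum of the orders of the nilpotent subquotients of $M$.
\end{defi}

\begin{lem}
\label{nu}
Let $M$ be a pair.
\begin{enumerate}
\item If $M'$ is a subquotient of $M$, then $\nu(M')\leq\nu(M)$. If $M$ is nilpotent, then $\nu(M)$ is its order.
\item If $M'$ is a stable submodule of $M$, then $\nu(M)\leq\nu(M')+\nu(M/M')$.
\item If $e\geq k\geq\nu(M)$, then $\Ker\beta_e=\Ker\beta_k$ and $C^e(M)=C^k(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first part is clear. For the second, let $L/N$ be a nilpotent subquotient of $M$, and set $L':=(L\cap M')+N$. Then $L'/N$ and $L/L'$ are isomorphic to nilpotent subquotients of $M'$ and $M/M'$ respectively. If their orders are $a$ and $b$, then $C^{a+b}(L)\subseteq C^a(L')\subseteq N$.

For the third part, $\Ker\beta_e$ is the largest submodule annihilated by $C^e$, by \ref{gp.3}. It is therefore stable and nilpotent, and so is annihilated by $C^k$. Similarly, $M/C^e(M)$ is nilpotent, so that $C^k(M)\subseteq C^e(M)$.
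\end{proof}

\section{\bf Preparatory results about degrees}
\label{deg}

\begin{ntn}
\label{deg.1}
Fix $D\in\N$. For $0\leq c\leq n$, set $S_c:=\K[X_{c+1},\ldots,X_n]$. For $u\in R$, let $\deg_cu$ be the total degree of $u$ as a polynomial in $X_1,\ldots,X_c$ with coefficients in $S_c$. The degree of $0$ is $-\infty$, and the degree of a vector is the maximum of the degrees of its entries. The word `degree', when unqualified, refers to $\deg_n$. Set
\[
\omega_c(u):=\deg_cu+c-D,\qquad W_c:=\{u\in R:\omega_c(u)\leq0\}.
\]
Then $W_c$ is a free $S_c$-module of rank $\binom Dc$. In particular, $W_c=0$ if $c>D$.
\end{ntn}

The second part of the next lemma is the estimate used in \cite[\S3]{BMS}.

\begin{lem}
\label{contract}
Let $g\in R$ have degree at most $(p-1)D$.
\begin{enumerate}
\item We have $\omega_c(\kappa(gu))\leq\omega_c(u)/p$ for all $u\in R$ and $0\leq c\leq n$.
\item If an ideal $L$ is generated in degrees at most $D+\delta$, then $\kappa(gL)$ is generated in degrees at most $D+\delta/p$.
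\end{enumerate}
\end{lem}

\begin{proof}
The definition of $\kappa$ gives $\deg_c\kappa(v)+c\leq(\deg_cv+c)/p$. Take $v=gu$ and subtract $D$ to obtain the first claim.

The ideal $\kappa(gL)$ is generated by the elements $\kappa(gX^au)$, where $u$ runs through the given generators of $L$ and $a\in\{0,\ldots,p-1\}^n$. Since $\omega_n(X^au)\leq np+\delta$, the second claim follows from the first with $c=n$.
\end{proof}

The proof of the following proposition consists of the first $c$ steps of Hermann's elimination procedure \cite{Her}. The bound involves neither $n$ nor the degree of $u$.

\begin{prop}
\label{elim}
Let $m,\delta\in\N$, let $0\leq c\leq n$, and set $\theta:=2m\delta$. Let $N$ be a submodule of $R^m$ generated by vectors of degree at most $\delta$. Then there is a linear change of variables after which every $u\in R^m$ with $\height(N:_Ru)\geq c$ is congruent modulo $N$ to a vector $u^*$ such that
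\[
\deg_cu^*+c\ \leq\ \sum_{i=0}^{c-1}\theta^{2^i}\ <\ \theta^{2^c}.
\]
\end{prop}

\begin{proof}
The second inequality holds because $\theta\geq2$. We prove the first by induction on $c$, the case $c=0$ being trivial. Suppose that $c\geq1$. If $N=0$, then the only $u$ to be considered is $0$, and so we assume that $N\neq0$.

Let $v_1,\ldots,v_s$ be generators of $N$ of degree at most $\delta$, and let $\rho$ be the rank of the matrix that has them as its columns. After reordering, we can suppose that its top left $\rho\times\rho$ submatrix $V$ has determinant $\Delta\neq0$. Make a linear change of variables so that $\Delta$ is a non-zero constant multiple of a polynomial monic in $X_1$. Set $b:=m\delta$, so that $\deg_1\Delta\leq b$.

For $z\in R^m$, let $z'\in R^\rho$ be the vector of its first $\rho$ entries. If $(N:_Rz)\neq0$, then $z$ lies in the span of $v_1,\ldots,v_\rho$ over the field of fractions of $R$, and therefore
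\begin{equation}\label{cramer}
\Delta z=[v_1\ \cdots\ v_\rho]\,\adj(V)\,z'.
\end{equation}
The columns of $[v_1\ \cdots\ v_\rho]\adj(V)$ belong to $N$ and have degree at most $b$, and the first $\rho$ rows of this matrix form $\Delta$ times the identity matrix.

Let $u$ be as in the statement. By division by $\Delta$, and subtraction of multiples of the columns just mentioned, we can arrange that $\deg_1u'<\deg_1\Delta$. This does not alter $(N:_Ru)$. Equation (\ref{cramer}) now shows that $\deg_1u<b$.

We claim next that every $z\in N$ with $\deg_1z<b$ can be written as
\begin{equation}\label{rep}
z=\sum_{k=1}^sa_kv_k\quad\mbox{with }\deg_1a_k<2b-\delta\mbox{ for all }k.
\end{equation}
Start with any expression $z=\sum a_kv_k$. By (\ref{cramer}), each $\Delta v_k$ is an $R$-linear combination of $v_1,\ldots,v_\rho$. We can therefore arrange that $\deg_1a_k<\deg_1\Delta$ for all $k>\rho$. Then
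\[
\Delta\,[a_1,\ldots,a_\rho]^T=\adj(V)z'-\sum_{k>\rho}a_k\adj(V)v_k'.
\]
The first term on the right has $X_1$-degree less than $2b-\delta$, and the others have $X_1$-degree less than $\deg_1\Delta+b$. Since $b\leq2b-\delta$, this proves (\ref{rep}).

Let $G:=\{z\in R^m:\deg_1z<2b\}$. With its monomial basis, this is a free $S_1$-module of rank $m_1:=2m^2\delta$. Let $N_1\subseteq G\cap N$ be the $S_1$-submodule generated by the $X_1^iv_k$ with $0\leq i<2b-\delta$. The coordinates of these generators have degree at most $\delta$. Put $\fb:=(N:_Ru)$. If $w\in\fb\cap S_1$, then $wu\in N$ and $\deg_1(wu)<b$, so that $wu\in N_1$ by (\ref{rep}). Also, $S_1/(\fb\cap S_1)$ is a subalgebra of $R/\fb$, and so has dimension at most $n-c$. Hence
\[
\height(N_1:_{S_1}u)\geq\height(\fb\cap S_1)\geq c-1.
\]

Apply the inductive hypothesis to $N_1\subseteq G$, noting that $2m_1\delta=\theta^2$. After a linear change of $X_2,\ldots,X_n$, which does not depend on $u$, we find that $u$ is congruent modulo $N_1$ to a $u^*\in G$ whose degree in $X_2,\ldots,X_c$ is at most $\sum_{i=1}^{c-1}\theta^{2^i}-(c-1)$. As $\deg_1u^*\leq\theta-1$, the result follows.
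\end{proof}

\section{\bf Nilpotence in the root of $R_f$ is bounded by the degree of $f$}
\label{cyc}

\begin{ntn}
In this section, $f$ is a non-zero element of $R$ of degree at most $D$. Set $k_0:=0$, and $k_c:=\lceil2^c\log_p(2D)\rceil$ for $c\in\N$.
\end{ntn}

\begin{lem}
\label{stage}
Let $N$ be a stable submodule of $R\langle f\rangle$ generated in degrees at most $D$. Let $Q$ be a nilpotent stable submodule of $R\langle f\rangle/N$ with $\codim Q\geq c$, where $c\in\nn$. Then
\[
\codim C^{k_c+\binom Dc}(Q)\geq c+1.
\]
Moreover, $C^{k_c}(Q)=0$ if $c>D$.
\end{lem}

\begin{proof}
We may assume that $Q\neq0$, so that $c\leq n$. By the note after \ref{gp.3}, we are free to make the change of variables provided by \ref{elim}, with $m=1$ and $\delta=D$. Every element of $Q$ then has a representative $u\in R$ with $\omega_c(u)<p^{k_c}$. (For $c=0$, this holds because $\omega_0(u)\leq-D$.) By \ref{contract}, $\omega_c(C^{k_c}(u))<1$, and so $C^{k_c}(u)\in W_c$.

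Thus $Q':=C^{k_c}(Q)$ is contained in the image of $W_c$ in $R/N$. This proves the last assertion. It also shows that $Q'$ is a finitely generated $S_c$-module of rank at most $\binom Dc$.

Consider the ranks over $S_c$ of the modules in the descending chain $(C^i(Q'))_{i\in\nn}$. Suppose that $C^i(Q')$ and $C^{i+1}(Q')$ have the same rank. Then $wC^i(Q')\subseteq C^{i+1}(Q')$ for some $0\neq w\in S_c$, and so
\[
wC^{i+1}(Q')=C\big(w^pC^i(Q')\big)\subseteq C^{i+2}(Q').
\]
The ranks are therefore constant from the $i$th onwards. Since $Q$ is nilpotent, the constant is $0$. Hence the ranks decrease strictly until they reach $0$, and $Q'':=C^{\binom Dc}(Q')$ is annihilated by some $0\neq w\in S_c$.

Finally, $R/(0:_RQ'')$ embeds in $\End_{S_c}(Q'')$, and so is a finite algebra over $S_c/wS_c$. Thus either $Q''=0$ or $\dim R/(0:_RQ'')\leq n-c-1$.
\end{proof}

\begin{thm}
\label{core}
If $0\neq f\in R$ has degree at most $D$, then $\nu(R\langle f\rangle)\leq h_p(D)$.
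\end{thm}

\begin{proof}
Let $L/L'$ be a nilpotent subquotient of $R\langle f\rangle$. By \ref{contract}, for large $e$ the stable submodule $N:=C^e(L)$ is generated in degrees at most $D$; we also take $e$ large enough that $N\subseteq L'$. It is enough to bound the order of the nilpotent pair $Q:=L/N$.

Apply \ref{stage} for $c=0,1,\ldots,D+1$ in turn, each time to the module produced by the preceding application. We find that the order of $Q$ is at most
\[
\sum_{c=0}^D\binom Dc+\sum_{c=1}^{D+1}k_c\ \leq\ 2^D+D+1+2^{D+2}\log_p(2D).
\]
The order is an integer, and so it is at most $h_p(D)$.
\end{proof}

\section{\bf Koszul complexes and filter-regular sequences}
\label{frs}

\begin{ntn}
\label{kos}
Let $\mathbf a=(a_1,\ldots,a_s)$ be a sequence of non-zero elements of $R$, and write $a_J:=\prod_{i\in J}a_i$ for $J\subseteq\{1,\ldots,s\}$. Let $K_\bullet(\mathbf a)$ be the Koszul complex, with its usual basis $(e_J)$ and homology modules $H_b(\mathbf a)$. There is a chain map
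\[
\phi:F(K_\bullet(\mathbf a))=K_\bullet(a_1^p,\ldots,a_s^p)\lra K_\bullet(\mathbf a),\qquad e_J\longmapsto a_J^{p-1}e_J.
\]
Its dual makes $K^\bullet(\mathbf a):=\Hom_R(K_\bullet(\mathbf a),R)$ into a complex of pairs, with
\[
K^j(\mathbf a)=\bigoplus_{|J|=j}R\langle a_J\rangle .
\]
Thus the cohomology modules $H^j(\mathbf a)$ are pairs.

For an ideal $\fa$, we regard $\Ext^j_R(R/\fa,R)$ as a pair by means of the map to $\Ext^j_R(R/\fa^{[p]},R)=F(\Ext^j_R(R/\fa,R))$ induced by the natural surjection $R/\fa^{[p]}\lra R/\fa$. When $\mathbf a$ generates $\fa$, both this pair and $H^j(\mathbf a)$ generate the $F$-module $H^j_{\fa}(R)$, by \cite[Proposition 1.11]{Lyu}. We shall need a quantitative comparison between them.
\end{ntn}

The next lemma is a case of the known fact that the Frobenius map annihilates the higher homotopy groups of a simplicial commutative $\mathbb F_p$-algebra: see \cite[Proposition 11.6]{BS}. We include the short proof.

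\begin{lem}
\label{zero}
In the situation of\/ {\rm\ref{kos}}, $H_b(\phi)=0$ for all $b\geq1$.
\end{lem}

\begin{proof}
Since $F$ is exact, $H_b(F(K_\bullet(\mathbf a)))$ is generated by the classes of the elements $\sum z_J^pe_J$, where $\sum z_Je_J$ is a cycle of $K_b(\mathbf a)$. So we must show that the map
\[
\Phi:H_b(\mathbf a)\lra H_b(\mathbf a),\qquad \Big[\sum z_Je_J\Big]\longmapsto\Big[\sum z_J^pa_J^{p-1}e_J\Big],
\]
is zero. Let $T:=\mathbb F_p[Y_1,\ldots,Y_s]$ act on $R$ by $Y_i\mapsto a_i$, and on $\mathbb F_p$ by $Y_i\mapsto0$. The Koszul resolution of $\mathbb F_p$ identifies $H_b(\mathbf a)$ with $\Tor^T_b(R,\mathbb F_p)$, and $\Phi$ with the endomorphism induced by the Frobenius maps of $R$, $T$ and $\mathbb F_p$.

We may calculate this endomorphism with the bar resolution instead. The $\Tor$ modules are then the homology of a simplicial commutative ring with terms $R\otimes_{\mathbb F_p}T^{\otimes b}$, and $\Phi$ is induced by $z\mapsto z^p$. Denote the face and degeneracy maps by $d_i$ and $s_i$. By normalization, every homology class has a representative $z$ with $d_iz=0$ for all $i$. As $b\geq1$, we can form $w:=s_0(z)\,s_1(z^{p-1})$. The simplicial identities give $d_1w=z^p$ and $d_iw=0$ for $i\neq1$. Thus $z^p$ is a boundary.
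\end{proof}

\begin{prop}
\label{compare}
If $\mathbf a=(a_1,\ldots,a_s)$ generates $\fa$, then, for all $j\in\nn$,
\[
\nu\big(\Ext^j_R(R/\fa,R)\big)\leq\nu\big(H^j(\mathbf a)\big)+\min\{j,s\}.
\]
\end{prop}

\begin{proof}
The spectral sequence
\[
E_2^{i,b}=\Ext^i_R(H_b(\mathbf a),R)\ \Longrightarrow\ H^{i+b}(\mathbf a)
\]
is functorial in the complex $K_\bullet(\mathbf a)$, and commutes with the flat base change $F$. Hence $\phi$ makes it a spectral sequence of pairs. The pair $E_2^{j,0}$ is $\Ext^j_R(R/\fa,R)$, and its quotient $E_\infty^{j,0}$ embeds in $H^j(\mathbf a)$. The kernel of $E_2^{j,0}\lra E_\infty^{j,0}$ has a filtration whose factors are subquotients of the $E_2^{j-b-1,b}$, one for each $b$ with $1\leq b\leq\min\{j-1,s\}$. By \ref{zero}, each of these is nilpotent of order at most $1$. Now apply \ref{nu}.
\end{proof}

\begin{rmd}
\label{filt}
A sequence $\mathbf g=(g_1,\ldots,g_j)$ is {\em $\fa$-filter-regular on $R$\/} if, for every prime $\fq\not\supseteq\fa$ and every $i$, the element $g_i$ is a non-zero-divisor on $R_{\fq}/(g_1,\ldots,g_{i-1})R_{\fq}$: see \cite[\S5]{KS}. In that case $H^b(\mathbf g)_{\fq}=0$ for all such $\fq$ and all $b<j$. Therefore $H^b(\mathbf g)$ is annihilated by a power of $\fa$ whenever $b<j$.

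If $\fa\neq0$, then such a sequence, of any length and with non-zero terms, can be found in the $\K$-span $U$ of any finite generating set of $\fa$. Indeed, $g_i$ has only to avoid $0$ and those associated primes of $R/(g_1,\ldots,g_{i-1})R$ that do not contain $\fa$. These conditions exclude finitely many proper subspaces of $U$, and $\K$ is infinite.
\end{rmd}

\begin{thm}
\label{ext}
Let $\fa$ be a proper ideal of $R$ generated by non-zero polynomials $f_1,\ldots,f_r$, where $r\geq1$. Suppose that their degrees are at most $d$ and have sum $D$. Let $j\in\N$. Then
\[
\nu\big(\Ext^j_R(R/\fa,R)\big)\leq\min\big\{2^rh_p(D),\ 2^jh_p(jd)\big\}.
\]
\end{thm}

\begin{proof}
Write $\mathbf f=(f_1,\ldots,f_r)$. By \ref{nu} and \ref{core}, $\nu(H^j(\mathbf f))\leq\binom rjh_p(D)$. Since $\binom rj\leq2^r-1$ and $r\leq D\leq h_p(D)$, the first bound follows from \ref{compare}.

For the second, use \ref{filt} to choose an $\fa$-filter-regular sequence $\mathbf g=(g_1,\ldots,g_j)$ of non-zero elements of $\fa$ of degree at most $d$. The concatenation $\mathbf a=(\mathbf f,\mathbf g)$ generates $\fa$. Filter $K^\bullet(\mathbf a)=K^\bullet(\mathbf f)\otimes_RK^\bullet(\mathbf g)$ by the cohomological degree in the first factor. This is a filtration by complexes of pairs. It gives a filtration of $H^j(\mathbf a)$ whose $i$th factor, for $0\leq i\leq j$, is a subquotient of
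\begin{equation}\label{factors}
M_i:=\bigoplus_{|J|=i}H^{j-i}(\mathbf g)\langle f_J\rangle .
\end{equation}

The pair $M_0$ is a quotient of $R\langle g_1\cdots g_j\rangle$, and so $\nu(M_0)\leq h_p(jd)$. Also $M_j=0$, because $g_1\neq0$.

Let $0<i<j$. Each summand $H^{j-i}(\mathbf g)\langle f_J\rangle$ of $M_i$ is nilpotent, by \ref{filt} and (\ref{tors}). It is a subquotient of $\bigoplus_{|J'|=j-i}R\langle f_Jg_{J'}\rangle$, and each $f_Jg_{J'}$ has degree at most $jd$. Its order is therefore at most $\binom jih_p(jd)$. The order of a direct sum of nilpotent pairs is the maximum of their orders. Hence $\nu(M_i)\leq\binom jih_p(jd)$, however many summands there are.

It follows that $\nu(H^j(\mathbf a))\leq(2^j-1)h_p(jd)$. Since $j\leq h_p(jd)$, another use of \ref{compare} completes the proof.
\end{proof}

We can now say in advance how many iterations are needed in the calculations of roots and limit closures described in \cite[Discussion 6.4(ii) and Lemma 2.7]{KS}.

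\begin{cor}
In the situation of\/ {\rm\ref{ext}}, the image of $\Ext^j_R(R/\fa,R)$ in $\Ext^j_R(R/\fa^{[p^e]},R)$ is a root of $H^j_{\fa}(R)$ for all $e\geq2^jh_p(jd)$. Also, the ascending chain of ideals
\[
\big(f_1^{p^e}R+\cdots+f_r^{p^e}R:(f_1\cdots f_r)^{p^e-1}\big)\qquad(e\in\nn)
\]
is constant for $e\geq h_p(D)$.
\end{cor}

\begin{proof}
By \cite[Proposition 2.3]{Lyu}, the image of $\beta_e$ is a root as soon as the chain of kernels has stopped. So the first claim follows from \ref{ext} and \ref{nu}. The displayed ideals, taken modulo $\fa$, are the kernels of the maps $\beta_e$ for $H^r(\mathbf f)$, which is a quotient of $R\langle f_1\cdots f_r\rangle$. So the second claim follows from \ref{core} and \ref{nu}.
\end{proof}

\section{\bf Hartshorne--Speiser--Lyubeznik numbers}
\label{hsl}

The following lemma is a form of the familiar duality between Frobenius actions and generating morphisms: compare \cite[\S4]{Lyu} and \cite{BB}.

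\begin{lem}
\label{dual}
Let $\fp\supseteq\fa$ be a prime ideal of $R$ of height $t$, and let $A:=R_{\fp}/\fa R_{\fp}$. Then $\HSL_{t-j}(A)\leq\nu(\Ext^j_R(R/\fa,R))$ for all $j\in\nn$.
\end{lem}

\begin{proof}
Set $M:=\Ext^j_R(R/\fa,R)$ and $E:=H^t_{\fp}(R_{\fp})$. For a finitely generated $R$-module $N$, there is the Yoneda pairing
\[
\langle\ ,\ \rangle:\Ext^j_R(N,R)\times H^{t-j}_{\fp}(N_{\fp})\lra E.
\]
It is natural in $N$ and compatible with flat base change. By local duality over $R_{\fp}$, an element $\eta$ of the second factor is zero if and only if the homomorphism $\widehat\eta:=\langle\ \bullet\ ,\eta\rangle$ is zero.

Let $\eta\in H^{t-j}_{\fp}(A)$. Flat base change identifies $F^e(E)$ with $E$, and $F^e(H^{t-j}_{\fp}(A))$ with $H^{t-j}_{\fp}(R_{\fp}/\fa^{[p^e]}R_{\fp})$. The element $x^e\eta$ is the image of $1\otimes\eta$ under the map induced by $R/\fa^{[p^e]}\lra R/\fa$. The same surjection induces $\beta_e:M\lra F^e(M)$. Hence
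\[
\langle m,x^e\eta\rangle=\langle\beta_e(m),1\otimes\eta\rangle=F^e(\widehat\eta)(\beta_e(m))\quad\mbox{for all }m\in M.
\]
Since $F$ is exact, $x^e\eta=0$ if and only if $\beta_e(M)\subseteq F^e(\Ker\widehat\eta)$. By \ref{gp.3}, this means that $C^e(M)\subseteq\Ker\widehat\eta$. By \ref{nu}, this condition is the same for all $e\geq\nu(M)$.
\end{proof}

\begin{thm}
\label{main}
Let $\K$ be an arbitrary field of characteristic $p$. Let $\fa$ be an ideal of $R=\K[X_1,\ldots,X_n]$ generated by $r\geq1$ non-zero polynomials whose degrees are at most $d$ and have sum $D$. Let $\fp\supseteq\fa$ be a prime ideal of height $t$, and let $A:=R_{\fp}/\fa R_{\fp}$. Then
\begin{enumerate}
\item $\HSL(A)\leq2^rh_p(D)\leq4^D(6+4\log_2D)$;
\item $\HSL_{t-j}(A)\leq2^jh_p(jd)\leq2^{j(d+1)}(6+4\log_2(jd))$ for all $j\in\N$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\overline\K$ be an algebraic closure of $\K$. Let $\overline\fp$ be a prime of $\overline R:=\overline\K\otimes_{\K}R$ lying over $\fp$; it has height $t$. Set $\overline A:=\overline R_{\overline\fp}/\fa\overline R_{\overline\fp}$. The map $A\lra\overline A$ is faithfully flat, and its closed fibre has dimension $0$. The induced maps on local cohomology with respect to the maximal ideals are therefore injective, and they commute with $x$. Hence $\HSL_i(A)\leq\HSL_i(\overline A)$ for all $i$, and we can assume that $\K=\overline\K$.

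Since $\dim A<t$, only the $\HSL_{t-j}(A)$ with $j\geq1$ need be considered. The claims now follow from \ref{dual} and \ref{ext}, together with the inequality $r\leq D$.
\end{proof}

The next corollary answers the question about reduction modulo $p$ described in the Introduction. No primes have to be excluded.

\begin{cor}
Let $\Lambda$ be a Noetherian ring, for example a finitely generated $\Z$-algebra, and let $Y$ be a scheme of finite type over $\Lambda$. There is an integer $e$ such that, for every homomorphism from $\Lambda$ to a field $\K$ of positive characteristic, every local ring $A$ of $Y\otimes_\Lambda\K$ satisfies $\HSL(A)\leq e$.
\end{cor}

\begin{proof}
Cover $Y$ by finitely many affine schemes, and choose a finite presentation of each over $\Lambda$. Base change to $\K$ increases neither the number of equations nor their degrees. If all the equations become zero, then the local rings are regular and have HSL number $0$. Otherwise \ref{main} applies.
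\end{proof}

Recall that the {\em Frobenius closure\/} $\fq^F$ of an ideal $\fq$ consists of the elements $a$ such that $a^{p^e}\in\fq^{[p^e]}$ for some $e$.

\begin{cor}
In the situation of\/ {\rm\ref{main}}, suppose that $A$ is Cohen--Macaulay. Let $c:=t-\dim A$ and $e:=2^ch_p(cd)$. Then $(\fq^F)^{[p^e]}=\fq^{[p^e]}$ for every ideal $\fq$ generated by a system of parameters of $A$.
\end{cor}

\begin{proof}
Katzman and Sharp \cite{KS06} proved that this equality holds in a Cohen--Macaulay local ring whenever $e\geq\HSL_{\dim A}(A)$. Apply \ref{main} with $j=c$.
\end{proof}

\section{\bf Further applications and an example}
\label{app}

We return to the assumption that $\K$ is algebraically closed. Katzman, L. Ma, I. Smirnov and W. Zhang \cite{KMSZ} bounded the length of $R_f$ over the ring of differential operators by $(\deg f+1)^n$, in every characteristic. In characteristic $p$, this also bounds its length as an $F$-module. For the latter length, the modules $W_c$ yield a sharp bound that does not involve $n$.

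\begin{thm}
\label{length}
If $0\neq f\in R$ has degree at most $D$, then $R_f$ has length at most $2^D$ as an $F$-module. Equality holds for $f=X_1\cdots X_D$.
\end{thm}

\begin{proof}
Consider a strictly increasing chain of $F$-submodules of $R_f$, of length $\ell$, and intersect it with the root $R\langle f\rangle$. By \cite[Corollary 2.6]{Lyu}, we obtain a strictly increasing chain $N_0\subset\cdots\subset N_\ell$ with $N_i=\beta^{-1}(F(N_i))$. Thus $\beta$ is injective on each $N_i/N_{i-1}$, and none of these pairs is nilpotent.

By \ref{contract}, the ideals $C^e(N_i)$ are generated in degrees at most $D$ for large $e$, and so they form a descending chain that stops. Let $Q_i\neq0$ be the eventual value of $C^e(N_i/N_{i-1})$, and let $c_i:=\codim Q_i$. After a general linear change of variables, $S_{c_i}$ is a Noether normalization of $R/(0:_RQ_i)$ for every $i$. Then $Q_i$ is a finitely generated $S_{c_i}$-module of positive rank.

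In particular, the elements of $Q_i$ have representatives in $N_i$ on which $\omega_{c_i}$ is bounded. Since $Q_i=C^e(Q_i)$ for all $e$, Lemma \ref{contract} shows that they have representatives in $N_i\cap W_{c_i}$. Hence $N_i\cap W_{c_i}$ has greater rank than $N_{i-1}\cap W_{c_i}$. The integer $\sum_{c=0}^n\rank_{S_c}(N_i\cap W_c)$ therefore increases strictly with $i$, and so $\ell\leq\sum_c\binom Dc\leq2^D$.

For $f=X_1\cdots X_D$, start from $0$ and add the $F$-submodules $R_{X_J}$, for $J\subseteq\{1,\ldots,D\}$, one at a time in order of increasing $|J|$. This produces a chain of length $2^D$.
\end{proof}

\begin{cor}
Let $\fa$ be a non-zero proper ideal of $R$ generated in degrees at most $d$, and let $j\in\N$. Then $H^j_{\fa}(R)$ has length at most $2^{jd}$ as an $F$-module, and has at most $2^{jd}$ associated primes.
\end{cor}

\begin{proof}
Passage from a pair to the $F$-module that it generates is exact, and sends nilpotent pairs to $0$. In (\ref{factors}), all the $M_i$ with $i>0$ are nilpotent. Hence $H^j_{\fa}(R)$ is a subquotient of the $F$-module $R_{g_1\cdots g_j}$, and \ref{length} applies. A simple $F$-module has just one associated prime, by \cite[Theorem 2.12]{Lyu}.
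\end{proof}

\begin{rmd}
\label{test}
Let $f\in R$ be non-constant, of degree at most $D$. We need the following facts from \cite{BMS} and \cite{BMS2} about the test ideals $\tau(f^\lambda)$, where $\lambda\geq0$ is real. They decrease as $\lambda$ increases, and $\tau(f^\lambda)$ is generated in degrees at most $\lambda D$. For $a\in\nn$,
\[
\kappa\big(f^a\tau(f^\lambda)\big)=\tau\big(f^{(a+\lambda)/p}\big).
\]
For $\lambda>0$, the module $Q(\lambda):=\tau(f^{\lambda-\varepsilon})/\tau(f^\lambda)$ is the same for all small $\varepsilon>0$, and $\lambda$ is an {\em $F$-jumping number\/} of $f$ if $Q(\lambda)\neq0$. The $F$-pure threshold of $f$ at any of its zeros is an $F$-jumping number in $(0,1]$.
\end{rmd}

A version of the next theorem in which the bound depends on $n$ was proved in \cite[\S3]{BMS}.

\begin{thm}
Let $\lambda\in(0,1]$ be an $F$-jumping number of a polynomial $f$ of degree at most $D$. Then there exist $a\in\nn$ and $b\in\N$ such that
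\[
p^a(p^b-1)\lambda\in\Z\quad\mbox{and}\quad a+b\leq4^D+\big\lceil2^{D+1}\log_p(2D)\big\rceil.
\]
Consequently, for fixed $p$ and $D$, only finitely many numbers occur as $F$-pure thresholds of polynomials of degree at most $D$, as $n$ and $\K$ vary.
\end{thm}

\begin{proof}
Set $\lambda_0:=\lambda$, and define $\lambda_{i+1}:=p\lambda_i-a_i\in(0,1]$, where $a_i\in\{0,\ldots,p-1\}$. By \ref{test}, the map $u\mapsto\kappa(f^{a_i}u)$ induces a surjection $Q(\lambda_{i+1})\lra Q(\lambda_i)$. Thus all the $Q(\lambda_i)$ are non-zero. Since $r\kappa(f^{a_i}u)=\kappa(f^{a_i}r^pu)$, we also have $(0:_RQ(\lambda_{i+1}))\subseteq(0:_RQ(\lambda_i))$.

Let $k:=\lceil2^{D+1}\log_p(2D)\rceil$, and suppose that $\codim Q(\lambda_k)>D$. Apply \ref{elim} to $N=\tau(f^{\lambda_k})$. After a linear change of variables, every element of $Q(\lambda_k)$ has a representative $u$ with $\omega_{D+1}(u)<p^k$. By \ref{contract}, its image in $Q(\lambda_0)$ has a representative in $W_{D+1}=0$. This contradicts the fact that $Q(\lambda_0)\neq0$.

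There is therefore a prime $\fp$, of height $c\leq D$, in the support of $Q(\lambda_i)$ for all $i\geq k$. Renumber the variables so that $\fp\cap S_c=0$, and let $\mathbb L$ be the field of fractions of $S_c$. The ideals $\tau(f^\mu)\mathbb L[X_1,\ldots,X_c]$, for $0\leq\mu\leq1$, are generated in degrees at most $D$. So they form a chain with at most $\binom{D+c}c\leq4^D$ strict inclusions. There is a strict inclusion at $\lambda_i$ for each $i\geq k$. Hence $\lambda_a=\lambda_{a+b}$ for some $a,b$ with $k\leq a<a+b\leq k+4^D$. Since $\lambda_i-p^i\lambda\in\Z$ for all $i$, the result follows.
\end{proof}

\begin{ex}
\label{lower}
We end by showing that the bounds in \ref{core} and \ref{main} cannot be replaced by subexponential ones. Let $p=2$, let $0<w<n$, and set $\ell:=\binom nw$. List the vectors in $\{0,1\}^n$ with exactly $w$ non-zero entries as $a_1,\ldots,a_\ell$, in any order, and let
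\[
f:=\sum_{i=1}^{\ell-1}X^{2a_i-a_{i+1}+\one}.
\]
The exponent vectors are non-negative, and are distinct modulo $2$. Thus $f$ is a non-zero form of degree $D:=n+w$. Let $\fm:=(X_1,\ldots,X_n)R$ and $A:=R_{\fm}/fR_{\fm}$.

The module $H^n_{\fm}(R)$ has a $\K$-basis consisting of the classes $\eta(a)$ of the monomials $X^{-a-\one}$, for $a\in\nn^n$. Set $\eta(a):=0$ if $a\in\Z^n$ has a negative entry. We identify $H^{n-1}_{\fm}(A)$ with $(0:_{H^n_{\fm}(R)}f)$ in the usual way; then $x$ becomes the Frobenius action on $H^n_{\fm}(R)$ followed by multiplication by $f^{p-1}=f$. Each $\eta(a_k)$ has degree $-D$, and so is annihilated by $f$, because $H^n_{\fm}(R)$ vanishes in degree $0$. Moreover,
\[
x\,\eta(a_k)=f\,\eta(2a_k+\one)=\sum_{i=1}^{\ell-1}\eta\big(2(a_k-a_i)+a_{i+1}\big).
\]
If $i\neq k$, then $a_k-a_i$ has an entry equal to $-1$, and the $i$th term is zero. Hence $x\,\eta(a_k)=\eta(a_{k+1})$ for $k<\ell$, and $x\,\eta(a_\ell)=0$. Therefore
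\[
\HSL(A)\geq\ell=\binom{D-w}{w}.
\]

Let $\gamma:=(1+\sqrt5)/2$. The sum $\sum_w\binom{D-w}w$ is a Fibonacci number and is at least $\gamma^{D-1}$. For $D\geq3$, we can therefore choose $w$ and $n=D-w$, with $0<w<n$, so that $\ell\geq\gamma^{D-1}/D$. On the other hand, $\Ext^1_R(R/fR,R)$ is a quotient of $R\langle f\rangle$ for every non-zero $f$, and so \ref{core} and \ref{dual} apply to it directly. We conclude that, for $D\geq3$, the largest HSL number of a hypersurface of degree $D$, taken over all prime characteristics and all numbers of variables, lies between $\gamma^{D-1}/D$ and $2^D(6+4\log_2D)$.
\end{ex}

\end{document}
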